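\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs,tabularx,float}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\IR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bw}{\trianglerighteq}
\newcommand{\uR}{\underline R}

\title{Complementary Information Sources in Large Samples:\\ Blackwell and Lehmann Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker can consult a set of information sources many times, choosing each source in the light of earlier signals. How many draws from a benchmark is each of her draws worth? We determine this exchange rate for any finite number of states and for general sources with bounded likelihood ratios. Over all decision problems, the rate between two source sets is the smallest ratio of their maximal multivariate R\'enyi divergences. Over monotone decision problems, the rate between two sources is governed by the divergences whose exponent vector changes sign at most once. This large-sample Lehmann theorem does not require the monotone likelihood ratio property. For a source set facing a fixed benchmark in bundles of monotone problems, a further family of constraints appears, and we again obtain the exact rate. Each rate is approached by sampling policies that do not depend on the decision problem. We also locate the boundary of the one-draw theory. Comparison of admissible source sets in single monotone problems lifts to the Lehmann order with at most three states, and is coNP-complete with four or more.
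\end{abstract}

\section{Introduction}

A physician with several tests at her disposal seldom orders just one. She reads a first result, decides which test to run next, and continues until her budget is spent. An auditor choosing which accounts to inspect does the same, as does a firm deciding which customers to survey. The final decision is often monotone: a more serious illness calls for a higher dose, and stronger demand calls for more capacity.

This paper asks when one collection of sources, used in this way, is better than another for every such decision. \citet{Wang2026} studies the case of a single draw. He shows that a source set is more valuable than a benchmark in all decision problems exactly when some disclosed lottery over its members Blackwell dominates the benchmark. He calls this passage to a problem-independent certificate a \emph{lifting}, and finds two obstacles to it for monotone problems. The Lehmann order needs the monotone likelihood ratio property (MLRP), which mixing destroys. And even when MLRP survives, the lifting can fail unless one source must serve a bundle of problems.

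Repeated sampling makes the first obstacle unavoidable. With three or more states, two draws from the same MLRP source generally induce posteriors that cannot be ordered. We therefore need a comparison for monotone problems that makes no use of MLRP. We find one in large samples.

Our measure is the \emph{exchange rate}: the supremum of the numbers $r$ such that, for all large $n$, $n$ draws from one source set are at least as valuable as $rn$ draws from the other. The comparison is exact, and the threshold for $n$ is common to all priors and payoffs. The answers involve the multivariate R\'enyi divergences $R_\theta$, which are normalized logarithms of the sums $\sum_s\prod_l p(s\mid l)^{\alpha_l}$ and limits of these.

Theorem~\ref{thm:blackwell} treats all decision problems. The exchange rate from $P$ to $Q$ is
\[
 \min_\theta\ \frac{\sup_{p\in P}R_\theta(p)}{\sup_{q\in Q}R_\theta(q)}.
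\]
Each divergence may thus be supplied by a different specialist, and coordinating the specialists costs nothing in the limit. The certificate is a lottery with memory. A finite register selects the next source and is regenerated from the resulting signals.

Theorem~\ref{thm:lehmann} compares two sources in monotone problems. The same formula holds, with the minimum restricted to exponent vectors $\alpha$ that change sign at most once. The discarded divergences reward evidence that favors a middle state against lower and higher states \emph{simultaneously}. A monotone decision maker is content to receive the two kinds of evidence in different signal realizations.

One might expect these two results to combine in the obvious way for source sets. They do not. Theorem~\ref{thm:bundles} gives the exchange rate between a source set and a benchmark for bundles of monotone problems. The discarded divergences return, but the benchmark is charged only the smallest divergence of any experiment that can replace it in monotone problems. We compute this quantity explicitly.

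Finally, Theorem~\ref{thm:onedraw} returns to one draw and single monotone problems. Wang rules out characterizations by a pairwise order, but leaves open smaller domains and characterizations that use the joint structure of the source sets. We show that the Lehmann lifting holds with at most three states. With four states the comparison is coNP-complete, so it has no efficiently verifiable certificate of any form unless $\mathrm{NP}=\mathrm{coNP}$. Table~\ref{tab:overview} collects the results.

\begin{table}[H]
\centering
\caption{Decision criteria and their statistical counterparts}
\label{tab:overview}
\small
\renewcommand{\arraystretch}{1.16}
\begin{tabularx}{\textwidth}{@{}llX@{}}
\toprule
Decision criterion & Comparison & Answer\\
\midrule
All problems & Set and set, many draws & All maximal divergences\\
Monotone problems & Two sources, many draws & At most one sign change\\
Lehmann's original class & Two sources, many draws & A smaller explicit family\\
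Monotone bundles & Set and benchmark, many draws & Lower divergences of the benchmark\\
One monotone problem & Set and set, one draw & Lifts up to three states; coNP-complete from four\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Relation to the Literature.}
The source-set model and the notion of a bundle come from \citet{Wang2026}; see also \citet{ChengBorgers2026}. Large-sample dominance between two fixed experiments goes back to a question of \citet{Blackwell1951}. \citet{MPST2021} answer it generically for two states. \citet{FFHT2024} treat many states and finite signals, using the algebraic theory of \citet{Fritz2021}, and \citet{Haapasalo2026} allows general bounded signals. When both sets are singletons, Theorem~\ref{thm:blackwell} is the rate formula in the last paper. The theorem of \citet{FFHT2024} is the main external input to our proofs. These papers consider neither a choice among sources nor monotone problems. \citet{LiLiu2026} let the decision maker choose when to stop sampling one source, and obtain a Kullback--Leibler criterion. We fix the number of draws and let her choose the source.

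Adaptive choice among experiments originates with \citet{Chernoff1959}, whose minimax lotteries appear in the first step of Lemma~\ref{lem:local}. \citet{Hayashi2009} shows that adaptivity does not improve the error exponents for testing between two classical channels. \citet{WangWilde2019} formulate the sequential conversion of one pair of channels into another. \citet{Song2026} studies repeated sampling from experiment menus under local asymptotic risk. Our results concern exact dominance, uniformly over decision problems, with any finite number of states.

The monotone comparison is due to \citet{Lehmann1988} and was developed by \citet{Persico2000}, \citet{QuahStrulovici2009}, and \citet{Kim2023}. \citet{DOS2021} extend Lehmann's condition to multidimensional signals, and show that it is preserved under independent repetition. That gives a sufficient condition at every sample size. To our knowledge, the large-sample order for monotone problems has not been characterized before.

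Section~\ref{sec:model} sets up the model. Sections~\ref{sec:blackwell} and~\ref{sec:lehmann} contain the large-sample results, and Section~\ref{sec:onedraw} treats one draw. Section~\ref{sec:conclusion} concludes. The appendices contain two technical proofs and the result for Lehmann's original class.

\section{The Model}
\label{sec:model}

\noindent\textbf{Sources and decision problems.}
The states are $\Omega=\{1,\dots,m\}$, with $m\geq2$. Let $X=\Delta(\Omega)$, and let $e_l$ be the $l$th unit vector. A \emph{source} $p$ is an experiment with a standard Borel signal space. We identify it with the law $\tau_p$ of its posterior $\gamma\in X$ under the uniform prior. In state $i$ this posterior has law $m\gamma_i\,\tau_p(d\gamma)$. We write $p\bw q$ if $q$ is a garbling of $p$, and $p\otimes q$ for a pair of conditionally independent draws. A \emph{tagged mixture} selects a source by a state-independent lottery and discloses the selection.

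All sources have bounded likelihood ratios. A \emph{source set} is a nonempty weakly compact set of sources whose posterior supports lie in a common compact subset of the relative interior $\operatorname{int}X$. It is \emph{identifying} if, for all $i\neq l$, some member has $p(\cdot\mid i)\neq p(\cdot\mid l)$. We treat a source as a singleton set. A \emph{finite source} has finitely many signals $s$, each with a strictly positive likelihood vector $p_s=(p(s\mid l))_l$. The coordinatewise product of vectors is denoted by $\odot$.

A decision problem $D=(A,u,\pi)$ has a compact metric action space, a continuous utility, and a prior. For a continuous function $V$ on $\IR^m_{++}$ that is homogeneous of degree one, put $V[p]=m\int V\,d\tau_p$. For a finite source this is $\sum_sV(p_s)$. The value of $p$ in $D$ is
\[
 U(p,D)=V_D[p],\qquad V_D(\ell)=\max_{a\in A}\sum_l\pi_l\ell_l\,u(l,a).
\]
For a collection of sources, $U(P,D)=\sup_{p\in P}U(p,D)$. We write $P\succeq_\sC Q$ if $U(P,D)\geq U(Q,D)$ for every $D$ in the class $\sC$.

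We use the three classes of \citet{Wang2026}. The class $\sD$ contains all problems. The class $\sM_0$ of \emph{monotone problems} has $A\subseteq\IR$ and single-crossing utility: for $a<a'$, the sign of $u(l,a')-u(l,a)$ is nondecreasing in $l$. The class $\sM$ consists of \emph{bundles}, in which the same information serves finitely many weighted monotone problems. The value function of a bundle is the weighted average of those of its components. Between two individual sources, $\succeq_{\sM_0}$ and $\succeq_\sM$ coincide.

Suppose $\sC$ is closed under changes of prior, as $\sM_0$ is. For $D\in\sC$ and $\ell\in\IR^m_{++}$, the function $V_D(\ell\odot\cdot)$ is a positive multiple of another value function from $\sC$. Hence
\begin{equation}
 y\succeq_\sC y'\quad\Longrightarrow\quad V_D(\ell\odot\cdot)[y]\geq V_D(\ell\odot\cdot)[y'].
 \label{eq:condition}
\end{equation}
So a final draw from $y$ is at least as good as one from $y'$ after any other observations. In particular, $y\otimes z\succeq_\sC y'\otimes z$ for every source $z$.

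\subsection{Sampling Policies and Exchange Rates}

A \emph{policy} of length $n$ on $P$ takes $n$ draws. Each source is chosen as a measurable function of the earlier signals and of a state-independent random seed. Given the state and the chosen source, the new signal is independent of the past. Let $P^{[n]}$ be the collection of experiments that reveal the whole history of such a policy. In $U(P^{[n]},D)$, the policy may be tailored to $D$. The \emph{exchange rate} is
\[
 \rho_\sC(P,Q)=\sup\bigl\{r\geq0\mid P^{[n]}\succeq_\sC Q^{[\lfloor rn\rfloor]}\text{ for all sufficiently large }n\bigr\}.
\]
For a single source $q$, every policy of length $n$ is equivalent to $q^{\otimes n}$.

\subsection{Divergences}

Let $\Theta$ be the compact set of triples $\theta=(i,w,t)$ with $i\in\Omega$, $w\in X$, $w_i=0$, and $t\in[1/m,\infty]$. The weighted evidence for $i$ is $Z_{i,w}(\gamma)=\sum_lw_l\log(\gamma_i/\gamma_l)$. Define
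\[
 R_\theta(p)=\frac1{t-1}\log\E_i\bigl[e^{(t-1)Z_{i,w}}\bigr],
\]
where $\E_i$ is the expectation under $p$ in state $i$. At $t=1$ we use the limit $\E_i[Z_{i,w}]$, a weighted Kullback--Leibler divergence. At $t=\infty$ we use the maximum of $Z_{i,w}$ on $\supp\tau_p$.

For $\alpha\in\IR^m$ with coordinates summing to one, write $\ell^\alpha=\prod_l\ell_l^{\alpha_l}$ and $f_\alpha(p)=m\int\gamma^\alpha\,d\tau_p$. For finite $t$, the \emph{exponent vector} of $\theta$ is $\alpha_\theta=te_i+(1-t)w$. Then
\[
 f_{\alpha_\theta}(p)=e^{(t-1)R_\theta(p)}.
\]
Put $R_\theta(P)=\sup_{p\in P}R_\theta(p)$. A positive number divided by zero is read as $+\infty$.

\begin{lemma}[Basic properties]
\label{lem:basic}
Let $P$ be a source set.
\begin{enumerate}[label=(\roman*)]
\item $R_\theta$ is nonnegative, nondecreasing in $t$, additive under $\otimes$, and nonincreasing under garbling. If $P$ is identifying, then $R_\theta(P)>0$.
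\item The map $\theta\mapsto R_\theta(P)$ is continuous.
\item $R_\theta(x)\leq nR_\theta(P)$ for every $x\in P^{[n]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions of (i) are standard. At $t=1/m$, H\"older's inequality is strict unless $p(\cdot\mid l)=p(\cdot\mid i)$ for every $l\in\supp w$. This gives positivity.

For (ii), $Z_{i,w}$ is bounded and Lipschitz in $w$, uniformly over the posterior supports in $P$. Thus $R_\theta(p)$ is Lipschitz in $w$ uniformly in $(p,t)$, and equicontinuous in $t$ on bounded intervals. Continuity at $t=\infty$ follows by exchanging the suprema over $t$ and $p$.

For (iii), the evidence in a history is the sum of the evidence in its draws, since the policy's choices cancel from likelihood ratios. Given the past, the expectation of $e^{(t-1)Z_{i,w}}$ for the next draw is at most $e^{(t-1)R_\theta(P)}$ if $1<t<\infty$, and at least this number if $t<1$. Iterate, and take limits for $t\in\{1,\infty\}$.
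\end{proof}

\subsection{Finite Approximations}

\begin{lemma}[Approximation from both sides]
\label{lem:finite}
For every source set $P$ and $\varepsilon>0$, there are finite sets $P^-,P^+$ of finite sources with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each member of $P^-$ is a garbling of a member of $P$, and $R_\theta(P^-)\geq R_\theta(P)-\varepsilon$ on $\Theta$.
\item For every $n$, each member of $P^{[n]}$ is a garbling of a member of $(P^+)^{[n]}$, and $R_\theta(P^+)\leq R_\theta(P)+\varepsilon$ on $\Theta$.
\end{enumerate}
If $P$ is a singleton, both sets can be taken to be singletons.
\end{lemma}

The proof is in Appendix~\ref{app:finite}.

\section{Blackwell Comparisons}
\label{sec:blackwell}

We begin with the known result for two fixed sources, restated in our parametrization.

\begin{lemma}[{\citealp[Theorem~19]{FFHT2024}}]
\label{lem:ffht}
If $x,y$ are finite sources and $R_\theta(x)>R_\theta(y)$ for every $\theta\in\Theta$, then $x^{\otimes n}\bw y^{\otimes n}$ for all sufficiently large $n$.
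\end{lemma}

It follows that \emph{any finite source $c$ can be generated exactly from a fixed number of draws from an identifying set $P$}. To see this, choose a finite garbling $z$ of a product of members of $P$ that distinguishes every pair of states. By Lemma~\ref{lem:basic}, $\min_\theta R_\theta(z)>0$. For large $k$ and then large $n$, Lemma~\ref{lem:ffht} gives $z^{\otimes kn}\bw c^{\otimes n}\bw c$.

\subsection{Lotteries with Memory}

Lemma~\ref{lem:ffht} requires one source to win every comparison. The next lemma allows the winner to vary with $\theta$. Let $(x_j)_{j\in J}$ be finite sources, let $c$ be a finite source with signal set $S$, and let $\sigma:S\to J$. Write $c*x$ for the experiment that observes a signal $s$ from $c$ and then a draw from $x_{\sigma(s)}$. If $c$ is uninformative, this is a tagged mixture.

\begin{lemma}[Localization]
\label{lem:local}
Let $(x_j,y_j)_{j\in J}$ be a finite family of pairs of finite sources. Suppose that for every $\theta\in\Theta$ some $j$ has $R_\theta(x_j)>R_\theta(y_j)$. Then there are a finite source $c$ and a surjection $\sigma:S\to J$ such that $c*x\bw c*y$.
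\end{lemma}

Each divergence puts its own weights on the signals of $c$. We design $c$ so that these weights concentrate on signals that select a pair winning for that divergence.

\begin{proof}
Say that $j$ \emph{wins} at $\theta$ if $R_\theta(x_j)>R_\theta(y_j)$.

\emph{Step 1: the case $t=1$.} The number $R_{(i,w,1)}$ is linear in $w$ and affine in tagged mixtures. By the minimax theorem, for each $i$ there is a lottery $\lambda^i$ on $J$ such that the corresponding pair of tagged mixtures wins at $(i,w,1)$ for every $w$. Add these $m$ pairs to the family. It suffices to treat the enlarged family: a signal $s$ assigned to the $i$th new pair can afterwards be split into signals with likelihood vectors $\lambda^i_jc_s$, for $\lambda_j^i>0$, assigned to the original pairs.

\emph{Step 2: directions.} With $|\cdot|$ the Euclidean norm, let $v(\theta)=\alpha_\theta/|\alpha_\theta|$ for $t<\infty$, and $v(i,w,\infty)=(e_i-w)/|e_i-w|$. This map is continuous. On each of its fibers, a single pair wins throughout. Indeed, the fiber over $e_i$ consists of the points $(i,w,1)$, which Step~1 handles. On any other fiber, the functions $R_\theta$ are positive multiples of one another.

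There are therefore $\varepsilon,\delta\in(0,1/2)$ such that each $v\in v(\Theta)$ has a pair $j(v)$ with
\begin{equation}
 R_\theta(x_{j(v)})-R_\theta(y_{j(v)})\geq\varepsilon\quad\text{whenever }|v(\theta)-v|\leq2\delta.
 \label{eq:near}
\end{equation}
Otherwise, take counterexamples $v_n\to v$ with $\varepsilon_n,\delta_n\to0$. Compactness of $\Theta$ then shows that every pair fails to win somewhere on the fiber over $v$, a contradiction.

\emph{Step 3: the selector.} Choose a finite $\delta$-net of $v(\Theta)$ and set $\sigma(s)=j(s)$ on it. Let $S$ consist of this net and, for each pair $j$, a separate copy of the zero vector assigned to $j$. For $L>0$, define
\[
 c(s\mid l)=\frac{e^{Ls_l}}{\sum_{s'\in S}e^{Ls'_l}}.
\]
Let $B$ bound all divergences of all sources in the family. Fix $\theta$ and write $v=v(\theta)$. Call $s$ \emph{near} if it is a net point within $2\delta$ of $v$, and \emph{far} otherwise. Some net point $s^0$ lies within $\delta$ of $v$. Every far $s$ satisfies
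\begin{equation}
 v\cdot s\leq1-2\delta^2\leq v\cdot s^0-\delta^2.
 \label{eq:far}
\end{equation}

Suppose $t<\infty$. Put $\alpha=\alpha_\theta$ and $g_j=\int_{R_\theta(y_j)}^{R_\theta(x_j)}e^{(t-1)r}\,dr$. The difference $R_\theta(c*x)-R_\theta(c*y)$ has the sign of $\sum_se^{L\alpha\cdot s}g_{\sigma(s)}$. For $t\neq1$ this follows from $f_\alpha(c*x)=\sum_sc_s^\alpha f_\alpha(x_{\sigma(s)})$, and for $t=1$ from the chain rule. By \eqref{eq:near}, $g_{\sigma(s)}\geq\varepsilon e^{-B}$ for near $s$. For every $s$, $|g_{\sigma(s)}|\leq Be^{Bt}$. Since $|\alpha|\geq t$, inequality \eqref{eq:far} gives
\[
 \sum_se^{L\alpha\cdot s}g_{\sigma(s)}\geq e^{L\alpha\cdot s^0}\Bigl(\varepsilon e^{-B}-|S|\,B\,e^{(B-L\delta^2)t}\Bigr).
\]
As $t\geq1/m$, this is positive once $L$ exceeds a bound independent of $\theta$.

Suppose $t=\infty$. Up to a constant that depends only on $c$ and $\theta$,
\[
 R_\theta(c*y)=\max_s\bigl[L(e_i-w)\cdot s+R_\theta(y_{\sigma(s)})\bigr],
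\]
and likewise for $x$. Since $|e_i-w|\geq1$, every maximizer is near when $L\delta^2>B$. By \eqref{eq:near}, $R_\theta(c*x)>R_\theta(c*y)$ in this case too.

\emph{Step 4: a catalyst.} Put $\hat x=c*x$ and $\hat y=c*y$. Lemma~\ref{lem:ffht} gives $\hat x^{\otimes n}\bw\hat y^{\otimes n}$ for some $n$. Following \citet{Duan2005}, let $z$ be the uniform tagged mixture of $\hat x^{\otimes k}\otimes\hat y^{\otimes(n-1-k)}$ for $0\leq k<n$. The mixtures $z\otimes\hat x$ and $z\otimes\hat y$ differ in one component, which is $\hat x^{\otimes n}$ in the first and $\hat y^{\otimes n}$ in the second. Hence $z\otimes\hat x\bw z\otimes\hat y$. Replace $c$ by $c\otimes z$, with $\sigma$ ignoring the second coordinate.
\end{proof}

\subsection{Comparing Source Sets}

We next connect the divergences to decision problems. Let $\sK_\sC$ be the convex cone generated by $\{V_D\mid D\in\sC\}$, closed under locally uniform convergence on $\IR^m_{++}$. For $t\notin\{1,\infty\}$, put $V_\theta(\ell)=\operatorname{sign}(t-1)\,\ell^{\alpha_\theta}$. With $I=\supp w$ and $b\in\IR^I_{++}$, consider the value functions
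\begin{equation}
 W_b(\ell)=
 \begin{cases}
  \max\bigl\{0,\ \ell_i-\sum_{l\in I}b_l\ell_l\bigr\},&t>1,\\[2pt]
  -\min\bigl\{\ell_i,\ \min_{l\in I}b_l\ell_l\bigr\},&t<1.
 \end{cases}
 \label{eq:W}
\end{equation}
For $\alpha=\alpha_\theta$, the substitution $b_l=b'_l\ell_i/\ell_l$ gives
\begin{equation}
 \int W_b(\ell)\prod_{l\in I}b_l^{-\alpha_l-1}\,db=\kappa\,V_\theta(\ell)
 \label{eq:integral}
\end{equation}
for a constant $\kappa>0$. If $t>1$, then $\kappa$ is finite because $\alpha_l<0$ on $I$ and the integrand has bounded support. If $t<1$, then $\kappa=\int_0^1\prod_{l\in I}(u^{-\alpha_l}/\alpha_l)\,du<\infty$. Pointwise convergence of convex functions is locally uniform. Approximating the integral by finite sums therefore shows that $V_\theta\in\sK_\sC$ whenever all the $W_b$ belong to $\sK_\sC$.

Let $\sC\in\{\sD,\sM\}$ and suppose $P^{[n]}\succeq_\sC Q^{[k]}$. The value functions of either class form a convex cone, and all posteriors involved lie in one compact subset of $\operatorname{int}X$. Thus
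\begin{equation}
 \sup_{x\in P^{[n]}}V[x]\geq V[q^{\otimes k}]\quad\text{for all }V\in\sK_\sC\text{ and }q\in Q.
 \label{eq:cone}
\end{equation}
Since $V_\theta[x]$ is a strictly increasing function of $R_\theta(x)$, Lemma~\ref{lem:basic}(iii) yields
\begin{equation}
 V_\theta\in\sK_\sC\quad\Longrightarrow\quad nR_\theta(P)\geq kR_\theta(Q).
 \label{eq:necessary}
\end{equation}

\begin{theorem}[Blackwell exchange rate for source sets]
\label{thm:blackwell}
Let $P,Q$ be source sets, with $P$ identifying. Then
\[
 \rho_\sD(P,Q)=\min_{\theta\in\Theta}\frac{R_\theta(P)}{R_\theta(Q)}.
\]
For every $r\geq0$ below this rate and all sufficiently large $n$, each experiment in $Q^{[\lfloor rn\rfloor]}$ is a garbling of an experiment in $P^{[n]}$.
\end{theorem}

In particular, the strict inequalities $R_\theta(P)>R_\theta(Q)$ on $\Theta$ imply dominance at all large equal sample sizes, and the weak inequalities are necessary.

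\begin{proof}
The upper bound follows from \eqref{eq:necessary} and continuity in $\theta$.

For the lower bound, choose positive integers $\mu,\nu$ with $\nu/\mu$ strictly between $r$ and the minimum. Lemmas~\ref{lem:basic} and~\ref{lem:finite} give $P^-$ and $Q^+$ with $\mu R_\theta(P^-)>\nu R_\theta(Q^+)$ on $\Theta$. Let $Y$ be the finite set of experiments generated by deterministic policies of length $\nu$ on $Q^+$. For each $y\in Y$, Lemma~\ref{lem:basic}(iii) shows that the pairs $(p^{\otimes\mu},y)$, $p\in P^-$, satisfy the hypothesis of Lemma~\ref{lem:local}. We obtain a finite source $c_y$ and a kernel with the following effect. It takes a signal from $c_y$ and $\mu$ draws from the source selected by that signal. It returns a new signal from $c_y$ and a conditionally independent signal from $y$.

Keep one register for each $y\in Y$. Use a fixed number $n_0$ of draws from $P$ to fill the registers with conditionally independent signals from the sources $c_y$. Now fix a policy on $Q^+$ and draw its random seed. Given the seed and the history simulated so far, its next $\nu$ steps form some $y\in Y$. Apply the kernel for that $y$, store the new register value, and append the output to the simulated history.

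By induction, given the state, the seed, and the simulated history, the registers are independent with laws $c_y$. Each block of output therefore has the correct conditional law. The simulation uses $n_0+\mu\lceil rn/\nu\rceil$ draws. This is at most $n$ for large $n$, uniformly over the simulated policy. Lemma~\ref{lem:finite} transfers the conclusion to $P$ and $Q$.
\end{proof}

\begin{example}[Memory is necessary]
Let $m=2$, $\varepsilon=0.28$, and let $\delta>0$ be small. The binary source $p_1$ sends an alarm with probabilities $(1/2,\delta/2)$ in the two states, and $p_2$ is its mirror image. The benchmark $q$ has signals with likelihood vectors $(\varepsilon,\varepsilon\delta)$ and $(\varepsilon\delta,\varepsilon)$, and a blank signal. For $\alpha=(1-u,u)$ with $u\leq1/2$,
\[
 f_\alpha(q)-1=\varepsilon(\delta^u-1)(1-\delta^{1-u}),\qquad f_\alpha(p_1)-1=\varepsilon(\delta^u-1)+\psi(u),
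\]
where $\psi(u)=(\frac12-\varepsilon)(\delta^u-1)+\frac12((2-\delta)^u-1)$. The function $\psi$ is convex, with $\psi(0)=0$ and $\psi(1/2)<0$. It is thus negative on $(0,1/2]$ and positive for $u<0$. Hence $R_\theta(p_1)\geq R_\theta(q)$ when $i=1$, and by symmetry $\rho_\sD(\{p_1,p_2\},q)\geq1$.

As $\delta\to0$, the sum of the two Kullback--Leibler divergences is asymptotic to $0.5\log(1/\delta)$ for either source and to $0.56\log(1/\delta)$ for $q$. Schedules and lotteries that ignore past signals therefore achieve a rate of at most $25/28+o(1)$.
\end{example}

\section{Lehmann Comparisons}
\label{sec:lehmann}

\subsection{The Pairwise Order in Large Samples}

Define the closed set
\[
 \Theta_0=\bigl\{(i,w,t)\in\Theta\mid t\leq1,\text{ or }\supp w\text{ lies entirely below or entirely above }i\bigr\}.
\]
For finite $t$, membership says that the nonzero coordinates of $\alpha_\theta$ change sign at most once.

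\begin{theorem}[Lehmann dominance in large samples]
\label{thm:lehmann}
Let $p,q$ be sources, with $p$ identifying. Neither need satisfy MLRP. Then
\[
 \rho_{\sM_0}(p,q)=\min_{\theta\in\Theta_0}\frac{R_\theta(p)}{R_\theta(q)}.
\]
In particular, if $R_\theta(p)>R_\theta(q)$ on $\Theta_0$, then $p^{\otimes n}\succeq_{\sM_0}q^{\otimes n}$ for all large $n$. The weak inequalities are necessary.
\end{theorem}

We prove this after two lemmas. The first says that a divergence can be dropped from the large-sample criterion as soon as it misranks a single pair of sources.

\begin{lemma}[Dropping divergences]
\label{lem:drop}
Let $\sC$ be closed under changes of prior, and let $\Theta'\subseteq\Theta$ be nonempty and closed. Suppose that for every $\theta\notin\Theta'$ there are finite sources $g\succeq_\sC g'$ with $R_\theta(g')>R_\theta(g)$. Then, for identifying $p$,
\[
 \rho_\sC(p,q)\geq\min_{\theta\in\Theta'}R_\theta(p)/R_\theta(q).
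\]
\end{lemma}

\begin{proof}
Let $\nu/\mu$ be a positive rational below the minimum. By Lemma~\ref{lem:finite}, there are finite sources $x,y$ with $p^{\otimes\mu}\bw x$, $y\bw q^{\otimes\nu}$, and $R_\theta(x)>R_\theta(y)$ on $\Theta'$. By compactness, the pair $(x,y)$ and finitely many reversed pairs $(g',g)$ satisfy the hypothesis of Lemma~\ref{lem:local}. For every $D\in\sC$, the resulting garbling implies
\[
 \sum_{s\in S}V_D(c_s\odot\cdot)[x_{\sigma(s)}]\geq\sum_{s\in S}V_D(c_s\odot\cdot)[y_{\sigma(s)}].
\]
If $s$ is assigned to a reversed pair, its term on the left is at most its term on the right, by \eqref{eq:condition}. The inequality thus survives when both sums are restricted to the nonempty set $S_0$ of signals assigned to $(x,y)$.

Define a source on $S_0$ by $c'(s\mid l)=c(s\mid l)/c(S_0\mid l)$. A change of prior absorbs the denominators, so $c'\otimes x\succeq_\sC c'\otimes y$. Replacing one factor at a time gives $c'\otimes x^{\otimes k}\succeq_\sC c'\otimes y^{\otimes k}$ for every $k$. A fixed number $n_0$ of draws from $p$ generates $c'$. Therefore $p^{\otimes(n_0+\mu k)}\succeq_\sC q^{\otimes\nu k}$ for every $k$.
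\end{proof}

To produce misranked pairs, we use a two-action form of the dominated decreasing decision rule condition of \citet{Kim2023}. A problem with $A\subseteq\IR$ has the \emph{splicing property} if, for all $a<a'$ and $k<m$, some $a''\in A$ satisfies
\[
 u(l,a'')\geq u(l,a')\ \text{ for }l\leq k,\qquad u(l,a'')\geq u(l,a)\ \text{ for }l>k.
\]
Every problem in $\sM_0$ has this property. Take $a''=a'$ if $u(k,a')\geq u(k,a)$, and $a''=a$ otherwise.

\begin{lemma}[Two-sided evidence]
\label{lem:sort}
Fix $1<i<m$ and $0<\varepsilon<1/2$. Let $g,g'$ be binary sources whose high signals have the probabilities
\[
 \begin{array}{c|ccc}
  &l<i&l=i&l>i\\ \hline
  g&1/2-\varepsilon&1/2&1/2+\varepsilon\\
  g'&1/2+\varepsilon&1/2&1/2+\varepsilon
 \end{array}
\]
Then $U(g,D)\geq U(g',D)$ for every problem with the splicing property. However, $R_\theta(g')>R_\theta(g)$ for every $\theta=(i,w,t)\notin\Theta_0$.
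\end{lemma}

\begin{proof}
Let $a_L,a_H$ be optimal after the two signals of $g'$. We may assume they differ. Put $u_-(a)=\sum_{l<i}\pi_lu(l,a)$ and $u_+(a)=\sum_{l>i}\pi_lu(l,a)$. Using the same plan under $g$ changes the payoff by $2\varepsilon[u_-(a_L)-u_-(a_H)]$. Using it under $g$ with the two actions exchanged changes the payoff by $2\varepsilon[u_+(a_L)-u_+(a_H)]$.

If $a_L<a_H$, splice at $k=i-1$. The resulting action has $u_-(a'')\geq u_-(a_H)$, and it weakly improves on $a_L$ in all states $l\geq i$. Optimality of $a_L$ forces $u_-(a_L)\geq u_-(a'')$, so the first change is nonnegative. If $a_H<a_L$, splice at $k=i$. The same reasoning gives $u_+(a_L)\geq u_+(a'')\geq u_+(a_H)$, so the second change is nonnegative.

In state $i$, the evidence $Z_{i,w}$ under $g'$ equals $z=-\log(1+2\varepsilon)$ or $z'=-\log(1-2\varepsilon)$, with equal probabilities. Under $g$ it equals $\lambda z'+(1-\lambda)z$ or $\lambda z+(1-\lambda)z'$, where $\lambda=\sum_{l<i}w_l\in(0,1)$. This strict mean-preserving contraction lowers $R_\theta$ for every $t\in(1,\infty]$.
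\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lehmann}]
Lemmas~\ref{lem:drop} and~\ref{lem:sort} give the lower bound. By \eqref{eq:necessary} and continuity, the upper bound follows from
\begin{equation}
 V_\theta\in\sK_\sM\quad\text{for all }\theta\in\Theta_0\text{ with }t\notin\{1,\infty\}.
 \label{eq:inK}
\end{equation}
We show that each $W_b$ in \eqref{eq:W} is a limit of monotone value functions.

If $t>1$, there are two actions, with payoff vectors $0$ and $e_i-\sum_{l\in I}b_le_l$. Make the second the higher action if $I$ lies below $i$, and the lower action otherwise. Adding $\varepsilon(l-i)$ to the payoff of the higher action in state $l$ gives single crossing.

If $t<1$, put $b_i=1$. The actions are indexed by $k\in I\cup\{i\}$ and have payoff vectors $-b_ke_k$. Rank an action higher when its index is smaller, and add $\varepsilon(l-k)^2$ to the payoff of action $k$ in state $l$. For $k<k'$, the payoff of $k$ minus that of $k'$ then has the sign of $2l-k-k'$, which is nondecreasing in $l$. In both cases, let $\varepsilon\downarrow0$.
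\end{proof}

The gap between the Blackwell and Lehmann rates can be arbitrarily large. For the sources in Lemma~\ref{lem:sort} with $m=3$, we have $\rho_{\sM_0}(g,g')\geq1$. Yet the index
\[
 \theta^*=\bigl(2,(\tfrac12,0,\tfrac12),\infty\bigr)
\]
gives $\rho_\sD(g,g')\leq\log(1-4\varepsilon^2)/(2\log(1-2\varepsilon))$, which tends to zero with $\varepsilon$.

\subsection{A Source Set Relative to a Benchmark}

A source set can win each comparison in $\Theta_0$ with a different specialist. Unless the evidence of these specialists can be obtained together, the set may still lose in a bundle. To describe the missing constraints, we extend the divergences homogeneously. For $\beta\in\IR^m$ with coordinate sum $\bar\beta\geq0$, let
\[
 H_q(\beta)=
 \begin{cases}
  \bar\beta\,\log f_{\beta/\bar\beta}(q),&\bar\beta>0,\\
  \max_{\gamma\in\supp\tau_q}\log\gamma^\beta,&\bar\beta=0.
 \end{cases}
\]
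This function is continuous and, by H\"older's inequality, sublinear. It vanishes at each $e_l$. For $t\in(1,\infty]$,
\[
 R_\theta(q)=H_q(\beta_\theta),\qquad\beta_\theta=e_i-w+\frac{e_i}{t-1}.
\]
Let $\sO$ be the closed cone of \emph{one-sided} vectors. These are the $\beta$ with $\bar\beta\geq0$ that, for some $i$, vanish on one side of $i$ and are nonpositive on the other. Its nonzero elements are the positive multiples of the $e_i$ and of the $\beta_\theta$ with $\theta\in\Theta_0$ and $t>1$.

Define the \emph{lower divergence} of $q$ by $\uR_\theta(q)=R_\theta(q)$ for $\theta\in\Theta_0$, and otherwise by
\begin{equation}
 \uR_\theta(q)=\sup\bigl\{H_q(\beta_\theta+\eta)-H_q(\eta)\mid\eta\in\IR^m_+,\ \beta_\theta+\eta\in\sO\bigr\}.
 \label{eq:lower}
\end{equation}
Taking $\eta=w$ shows that $\uR_\theta(q)\geq0$, and sublinearity gives $\uR_\theta(q)\leq R_\theta(q)$. The next lemma explains the definition: the benchmark has a substitute for monotone problems that carries only the lower divergence.

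\begin{lemma}[Substitutes for the benchmark]
\label{lem:substitute}
For every source $q$, every $\theta\in\Theta$, and every $\varepsilon>0$, there are $k\geq1$ and a finite source $y$ such that
\[
 y\succeq_{\sM_0}q^{\otimes k}\quad\text{and}\quad R_\theta(y)\leq k\bigl(\uR_\theta(q)+\varepsilon\bigr).
\]
\end{lemma}

The proof, which uses Theorem~\ref{thm:lehmann}, is in Appendix~\ref{app:substitute}.

\begin{theorem}[Complementarity on monotone bundles]
\label{thm:bundles}
Let $P$ be an identifying source set and $q$ a source. Then
\[
 \rho_\sM(P,q)=\inf_{\theta\in\Theta}\frac{R_\theta(P)}{\uR_\theta(q)}.
\]
For every $r\geq0$ below this rate and all sufficiently large $n$, a single $x\in P^{[n]}$ satisfies $x\succeq_{\sM_0}q^{\otimes\lfloor rn\rfloor}$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Suppose $P^{[n]}\succeq_\sM q^{\otimes k}$. We show that $nR_\theta(P)\geq k\uR_\theta(q)$. On $\Theta_0$ this follows from \eqref{eq:necessary}, \eqref{eq:inK}, and continuity.

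Let $\theta\notin\Theta_0$ have $t<\infty$, put $\beta=\beta_\theta$, and let $\eta$ be feasible in \eqref{eq:lower}. Then $\eta\neq0$. Set
\[
 \alpha=\frac\beta{\bar\beta},\qquad\alpha'=\frac{\beta+\eta}{\bar\beta+\bar\eta},\qquad\alpha''=\frac\eta{\bar\eta},\qquad\lambda=\frac{\bar\beta}{\bar\beta+\bar\eta},
\]
so that $\alpha'=\lambda\alpha+(1-\lambda)\alpha''$. Each of $\ell^{\alpha'}$ and $-\ell^{\alpha''}$ is linear or is covered by \eqref{eq:inK}. For $b>0$, the function $V(\ell)=\ell^{\alpha'}-(1-\lambda)b\,\ell^{\alpha''}$ therefore belongs to $\sK_\sM$. The weighted arithmetic--geometric mean inequality gives
\[
 V(\ell)\leq\lambda\,b^{-(1-\lambda)/\lambda}\ell^\alpha.
\]
Choose $b=f_{\alpha'}(q)^k/f_{\alpha''}(q)^k$, which makes $V[q^{\otimes k}]=\lambda f_{\alpha'}(q)^k$. By \eqref{eq:cone},
\[
 \sup_{x\in P^{[n]}}f_\alpha(x)\geq b^{\bar\eta/\bar\beta}f_{\alpha'}(q)^k.
\]
Take logarithms, multiply by $\bar\beta=1/(t-1)$, and apply Lemma~\ref{lem:basic}(iii). The result is
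\[
 nR_\theta(P)\geq k\bigl[H_q(\beta+\eta)-H_q(\eta)\bigr].
\]
An $\eta$ that is feasible at $(i,w,\infty)$ is feasible at $(i,w,t)$ for every $t>1$. The case $t=\infty$ follows by continuity.

\emph{Lower bound.} Choose a rational $r'$ strictly between $r$ and the infimum. Fix $\theta$. Lemmas~\ref{lem:finite} and~\ref{lem:substitute} give a finite garbling $p$ of a member of $P$ and a finite $y\succeq_{\sM_0}q^{\otimes k}$ such that $kR_\theta(p)>r'R_\theta(y)$. This inequality persists near $\theta$, so finitely many such triples $(p_j,y_j,k_j)$ cover $\Theta$. Replacing each $y_j$ by a tensor power, we may assume that all $k_j$ equal one integer $\nu$ and that $\mu=\nu/r'$ is an integer. Lemma~\ref{lem:local}, applied to $x_j=p_j^{\otimes\mu}$ and $y_j$, gives a kernel that garbles $c*x$ into $c*y$.

Generate a signal $s_0$ from $c$ with a fixed number of draws from $P$. In round $h\geq1$, draw from $x_{\sigma(s_{h-1})}$, and apply the kernel to $s_{h-1}$ and this draw to obtain $(s_h,o_h)$. Let $E_N$ be the experiment that reveals $(s_0,s_1,o_1,\dots,s_N,o_N)$.

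In each state, $s_1$ has law $c$, so $(s_1,s_2,o_2,\dots,s_N,o_N)$ has the law of $E_{N-1}$. Later rounds never use $o_1$. Given the state and this shorter record, $o_1$ is therefore a draw from $y_{\sigma(s_1)}$. By \eqref{eq:condition}, replacing it with a draw from $q^{\otimes\nu}$ cannot raise the value of a monotone problem. Thus
\[
 E_N\succeq_{\sM_0}E_{N-1}\otimes q^{\otimes\nu},
\]
and induction gives $E_N\succeq_{\sM_0}q^{\otimes\nu N}$. The experiment $E_N$ uses $\mu N+O(1)$ draws from $P$. Since $r<\nu/\mu$, the theorem follows.
\end{proof}

\begin{example}[The pairwise criterion does not lift]
Let $m=3$ and let $L$ be large. Take binary sources $p_1,g,\tilde g$ whose high signals have the likelihood vectors
\[
 L^{-2}(e^{-L},1,1),\qquad(e^{-L},e^{-L},1-e^{-L}),\qquad(e^{-3L},e^{-3L},1-e^{-L}),
\]
respectively. Fix a finite source $z$, independent of $L$, with $R_\theta(z)\geq1$ on $\Theta$. Put $p_2=\tilde g\otimes z$, $P=\{p_1,p_2\}$, and $q=p_1\otimes g$.

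We first check that $R_\theta(P)\geq R_\theta(q)$ throughout $\Theta_0$. Since $\tilde g\bw g$, source $p_2$ suffices whenever $R_\theta(p_1)\leq1$. This covers the cases $t\leq1$, $i=1$, and $(i,w)=(2,e_3)$. If $(i,w)=(2,e_1)$, then $R_\theta(p_1)=R_\theta(q)$. If $i=3$ and $t>1$, then $R_\theta(p_2)\geq3L-o(L)$ and $R_\theta(q)\leq2L$.

At the index $\theta^*$ above, however, $R_{\theta^*}(P)\leq L/2+O(1)$. Taking $\eta=(0,\frac12,\frac12)$ in \eqref{eq:lower} gives
\[
 \uR_{\theta^*}(q)\geq\log\bigl(L^{-2}e^{L/2}\bigr)-\log\bigl(2e^{-L/2}\bigr)=L-O(\log L).
\]
Hence $\rho_\sM(P,q)\leq1/2+o(1)$. The constraints outside $\Theta_0$ cannot be omitted from Theorem~\ref{thm:bundles}.
\end{example}

\section{One-Draw Comparisons}
\label{sec:onedraw}

We now return to the timing of \citet{Wang2026}: one monotone problem and one draw. A set of positive vectors is an \emph{MLR chain} if the coordinatewise ratio of any two is monotone in the state. As in his Definition~1, a source set is \emph{admissible} if the posterior supports of its members lie on one compact MLR chain in $\operatorname{int}X$. In a monotone problem with a full-support prior, the largest optimal action is nondecreasing along such a chain.

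His Theorem~3 states that, for admissible sets, $P\succeq_\sM Q$ holds exactly when every tagged mixture of $Q$ is Lehmann dominated by a tagged mixture of $P$. His four-state example shows that $\sM$ cannot be replaced by $\sM_0$.

\begin{theorem}[Three states and four states]
\label{thm:onedraw}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $m\leq3$ and $P,Q$ are admissible, then $P\succeq_{\sM_0}Q$ if and only if $P\succeq_\sM Q$. Comparison in single monotone problems therefore lifts to the Lehmann order.
\item For each fixed $m\geq4$, deciding whether $P\succeq_{\sM_0}q$ is coNP-complete. The input is a finite admissible set $P$ of finite sources and a finite MLRP source $q$, given by rational matrices.
\end{enumerate}
\end{theorem}

\begin{proof}
A strict value gap survives finite approximation of the action sets and a small perturbation of the priors. In a violating problem we may thus assume finite actions and full-support priors. We absorb priors and bundle weights into the utilities, which preserves single crossing.

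\emph{Part (i).} Suppose $U(q,D)>U(P,D)$ for a bundle $D$ and some $q\in Q$. In each component, delete duplicate and weakly dominated actions. The payoff difference $d$ between a higher and a lower action then satisfies $d(1)<0<d(m)$. Under $q$, choose the largest optimal action in every component. The action profiles used form a finite chain in the product order. Restrict the bundle to these profiles. The value of $q$ is unchanged, and no other value rises. The payoff difference between a higher and a lower profile again has $d(1)<0<d(m)$, which is single crossing when $m\leq3$. This gives a violation in $\sM_0$. The other implication is immediate.

\emph{Part (ii), membership.} A violating problem remains one when restricted to the actions that $q$ uses. Guess the signs of all payoff differences and a deterministic optimal plan for each source. The existence of a utility with these signs, these optimal plans, and a strict advantage for $q$ is a system of linear inequalities of polynomial size. Hence the comparison is in coNP.

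\emph{Part (ii), hardness.} It suffices to take $m=4$. For larger $m$, make the states $4,\dots,m$ indistinguishable, and note that summing payoffs over these states preserves single crossing.

Take a 3-CNF formula with $N\geq2$ variables and let $n=2N-1$. For $d_1,\dots,d_n\in\IR^4$, write $\lambda=d_2(3)/3$ and $\xi_k=d_{2k-1}(2)$. Give the $k$th variable the score $\xi_k$ and its negation the score $\lambda-\xi_k$. Consider the homogeneous linear system
\begin{equation}
 \begin{gathered}
  -\lambda/10<\xi_k<11\lambda/10,\qquad d_{2k-1}(3)<\xi_k-\lambda\qquad(1\leq k\leq N),\\
  \text{the three scores in each clause sum to more than }\lambda/2.
 \end{gathered}
 \label{eq:system}
\end{equation}
If \eqref{eq:system} has a solution in which every $d_j$ is single crossing, then the formula is satisfiable. Indeed, $\lambda>0$, and $0\leq\xi_k\leq\lambda$ would give $d_{2k-1}(3)<0\leq d_{2k-1}(2)$. So $\xi_k<0$ or $\xi_k>\lambda$. Declare the variable true in the second case. False literals then have negative scores, and every clause contains a true literal.

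We turn each inequality into a source. Let $q(s\mid l)\propto2^{sl}$ for $0\leq s\leq n$, and $z(k\mid l)\propto(5/4)^{kl}$ for $0\leq k\leq3$. Because $(5/4)^3<2$, the vectors $v_{s,k}=q_s\odot z_k$ form a strictly increasing MLR chain in lexicographic order. For each $s$, the four vectors $v_{s,k}$ sum to $q_s$, and they are a basis of $\IR^4$ by the Vandermonde determinant.

Write an inequality of \eqref{eq:system} as $\sum_j\Delta_j\cdot d_j<0$, put $\Delta_0=\Delta_{n+1}=0$, and define likelihood vectors
\[
 p_s=q_s+\varepsilon(\Delta_s-\Delta_{s+1}).
\]
For a rational $\varepsilon>0$ of polynomial length, each $p_s$ is a combination of $v_{s,0},\dots,v_{s,3}$ with positive coefficients. Split signal $s$ into four signals $(s,k)$ accordingly. Let $P$ contain one such source for each inequality. It is admissible and computable in polynomial time. If a plan takes action $a_s$ after $s$ and has increments $d_j=u(\cdot,a_j)-u(\cdot,a_{j-1})$, its payoff under this source minus its payoff under $q$ is
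\begin{equation}
 \varepsilon\sum_{j=1}^n\Delta_j\cdot d_j.
 \label{eq:gap}
\end{equation}

Suppose a monotone problem has $U(q,D)>U(P,D)$. Take a nondecreasing optimal plan for $q$. Its increments are single crossing, and \eqref{eq:gap} is negative for every member of $P$. Thus \eqref{eq:system} holds and the formula is satisfiable.

Conversely, take a satisfying assignment. Set $(d_j(2),d_j(3))=(-3,3)$ for even $j$. For $j=2k-1$, set this pair to $(21/20,1/40)$ if the $k$th variable is true, and to $(-1/20,-11/10)$ if it is false. These choices solve \eqref{eq:system} with $\lambda=1$. Choose $\chi_j$ strictly between the ratios $v(4)/v(1)$ at $v=v_{j-1,3}$ and $v=v_{j,0}$, and set $d_j(1)=-M\chi_j$ and $d_j(4)=M$. For large $M$, the number $d_j\cdot v_{s,k}$ is positive when $s\geq j$ and negative when $s<j$.

Let the actions be $0,\dots,n$, with $u(\cdot,a)=\sum_{j\leq a}d_j$. Each $d_j$ is single crossing. A sum of two or more consecutive increments has $h\geq1$ even terms and at most $h+1$ odd terms, so its signs are $(-,-,+,+)$. The problem is therefore monotone. Action $s$ is optimal after $s$ under $q$, and after $(s,k)$ under every member of $P$. By \eqref{eq:gap}, $U(q,D)>U(P,D)$. Hence $P\succeq_{\sM_0}q$ exactly when the formula is unsatisfiable.
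\end{proof}

\section{Conclusion}
\label{sec:conclusion}

When sources can be consulted repeatedly, the large-sample value of a source set across all decision problems is summarized by its best source for each divergence. A finite memory is enough to coordinate these specialists. Monotone problems ask less of an individual source, since they attach no premium to evidence against lower and higher states arriving together. A source set must in addition meet the lower divergences of the benchmark. None of these conclusions requires ordered signals. With one draw, by contrast, the monotone comparison is intractable even for ordered signals and four states.

Some cases remain open. Our formulas do not decide dominance exactly at the critical rate, and they require bounded likelihood ratios. Theorem~\ref{thm:bundles} holds the benchmark fixed rather than letting it be sampled adaptively. When the policy on a source set may be tailored to a single monotone problem, that theorem gives a lower bound on the rate, and we do not claim equality.

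\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:finite}}
\label{app:finite}

Put $\delta=\varepsilon/2$. Choose a polytope in $\operatorname{int}X$ containing all posterior supports. Triangulate it so finely that every $Z_{i,w}$ varies by at most $\delta$ on each simplex. If two posteriors can be coupled, in each state, to lie in a common simplex, then the divergences of the two sources differ by at most $\delta$.

For (i), let $p^-$ report only the simplex containing the posterior of $p$, with a fixed rule on boundaries. Its posterior lies in that simplex, so $R_\theta(p^-)\geq R_\theta(p)-\delta$. The open sets $\{\theta\mid R_\theta(p^-)>R_\theta(P)-\varepsilon\}$ cover $\Theta$. A finite subcover defines $P^-$.

For (ii), let $b_v(\gamma)$ be the barycentric weight of the vertex $v$ at $\gamma$. Define $p^+$ by $\tau_{p^+}(v)=\int b_v\,d\tau_p$. The kernel $v\mapsto b_v(\gamma)\tau_p(d\gamma)/\tau_{p^+}(v)$ garbles $p^+$ into $p$, depends measurably on $p$, and keeps the two posteriors in a common simplex. Thus $T=\{p^+\mid p\in P\}$ is a source set with $R_\theta(T)\leq R_\theta(P)+\delta$. For a singleton, $p^-$ and $p^+$ already suffice.

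In general, let $F$ be the set of vertices charged by some member of $T$. Let $\Pi$ be the polytope of laws on $F$ whose mean is the uniform prior. We have $R_{(i,w,\infty)}(T)=\max_FZ_{i,w}$. By Lemma~\ref{lem:basic}(ii), there is a finite $t_0$ such that $\max_FZ_{i,w}\leq R_\theta(T)+\delta$ whenever $t\geq t_0$. On this range, every member of $\Pi$ has divergence at most $R_\theta(T)+\delta$. On the range $t\leq t_0$, the divergence is jointly uniformly continuous in $\theta$ and the member of $\Pi$.

Triangulate $\Pi$ finely, and let $P^+$ consist of the vertices of the cells that meet $T$. Then $R_\theta(P^+)\leq R_\theta(T)+\delta$ for all $\theta$. Each $p^+$ is equivalent to a tagged mixture of $P^+$, with weights measurable in $p$. A policy on $P$ can therefore be simulated on $P^+$, one draw at a time. \qed

\subsection{Proof of Lemma~\ref{lem:substitute}}
\label{app:substitute}

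For $\theta\in\Theta_0$, use Lemma~\ref{lem:finite}(ii) with $k=1$. Otherwise, put $\beta=\beta_\theta$ and $h=\uR_\theta(q)$, and define
\[
 G(\alpha)=\min\bigl\{H_q(\eta)+\lambda h\mid\eta\in\IR^m_+,\ \lambda\geq0,\ \eta+\lambda\beta=\alpha\bigr\},
\]
with $\min\emptyset=+\infty$. Since $\beta_i\geq1$, the feasible pairs $(\eta,\lambda)$ are bounded when $\alpha$ is bounded. Hence $G$ is lower semicontinuous and sublinear, with $G(0)=0$. It is the support function of a nonempty closed convex set $\Gamma\subseteq\IR^m$.

Clearly $G\leq H_q$ on $\IR^m_+$ and $G(\beta)\leq h$. Moreover, $G\geq H_q$ on $\sO$. Indeed, if $\alpha=\eta+\lambda\beta\in\sO$ with $\lambda>0$, then $\eta/\lambda$ is feasible in \eqref{eq:lower}, so $H_q(\alpha)-H_q(\eta)\leq\lambda h$. For $\lambda=0$ this inequality is trivial.

Let $\delta>0$. By compactness of the unit sphere in $\sO$, there is a finite $F\subseteq\Gamma$ such that $G_F(\alpha)=\max_{\xi\in F}\alpha\cdot\xi$ satisfies
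\[
 G_F\leq G,\qquad G_F(\alpha)\geq H_q(\alpha)-\delta\|\alpha\|_1\quad\text{for }\alpha\in\sO.
\]
In particular, $-\delta\leq G_F(e_l)\leq0$. For an integer $L\geq\delta^{-1}\max\{1,\log|F|\}$, define a source on $F$ by $c(\xi\mid l)=e^{L\xi_l}/C_l$. The normalizing constants satisfy $|\log C_l|\leq L\delta$. A sum of positive terms lies between its largest term and $|F|$ times that term, so
\[
 |H_c(\alpha)-LG_F(\alpha)|\leq2L\delta\|\alpha\|_1\quad\text{whenever }\bar\alpha\geq0.
\]
Consequently $R_\theta(c)\leq L(h+2\delta\|\beta\|_1)$. Also $H_c\leq L(H_q+2\delta)$ on $X$, and $H_c(\alpha)\geq L(H_q(\alpha)-3\delta\|\alpha\|_1)$ on $\sO$.

Fix $\kappa\in(0,1/2]$. For $\theta'=(i',w',t')\in\Theta_0$ with $|t'-1|\geq\kappa$, these bounds give
\[
 R_{\theta'}(c)\geq L\bigl(R_{\theta'}(q)-6\delta/\kappa\bigr).
\]
For $|t'-1|<\kappa$, monotonicity in $t'$ gives $R_{\theta'}(c)\geq L\bigl(R_{(i',w',1-\kappa)}(q)-6\delta/\kappa\bigr)$. Given $\zeta>0$, choose $\kappa$ small, using uniform continuity of the divergences of $q$, and then choose $\delta\leq\zeta$ small. We obtain $R_{\theta'}(c)\geq L(R_{\theta'}(q)-\zeta)$ throughout $\Theta_0$.

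Let $z$ be a fixed finite source with $1\leq R_{\theta'}(z)\leq B$ on $\Theta$, and put $c'=c\otimes z^{\otimes\lceil2\zeta L\rceil}$. This source is identifying, and $R_{\theta'}(c')>LR_{\theta'}(q)$ on $\Theta_0$. By Theorem~\ref{thm:lehmann}, $y=(c')^{\otimes N}$ satisfies $y\succeq_{\sM_0}q^{\otimes LN}$ for large $N$. With $k=LN$, and since $1/L\leq\zeta$,
\[
 R_\theta(y)/k\leq h+2\zeta\|\beta\|_1+3B\zeta.
\]
Taking $\zeta$ small completes the proof. \qed

\section{Lehmann's Original Decision Problems}

In the class $\sM_{\mathrm{Leh}}$ of \citet{Lehmann1988}, there is a nondecreasing correct action $a^*:\Omega\to\IR$, and $A=a^*(\Omega)$. In state $l$, utility falls weakly as the action moves away from $a^*(l)$ in either direction. Priors are unrestricted, and state-dependent constants in utility are immaterial. This class leads to a smaller family of divergences. Define the closed set
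\[
 \Theta_1=\{(i,w,t)\in\Theta_0\mid t\geq1\text{ or }w\text{ is a point mass}\}.
\]

\begin{theorem}[The original class in large samples]
If $p$ is identifying, then $\rho_{\sM_{\mathrm{Leh}}}(p,q)=\min_{\theta\in\Theta_1}R_\theta(p)/R_\theta(q)$.
\end{theorem}

\begin{proof}
For $\theta\in\Theta_1$ with $t\notin\{1,\infty\}$, each $W_b$ in \eqref{eq:W} has two actions. Suitably ordered, their payoff difference is nonpositive below a cutoff and nonnegative from the cutoff on. The problem is thus in $\sM_{\mathrm{Leh}}$. If $p^{\otimes n}\succeq_{\sM_{\mathrm{Leh}}}q^{\otimes k}$, then \eqref{eq:integral} gives $nR_\theta(p)\geq kR_\theta(q)$. Continuity, together with linearity in $w$ at $t=1$, extends this to all of $\Theta_1$.

For the lower bound we apply Lemma~\ref{lem:drop}. The splicing property holds with $a''$ the median of $a$, $a'$, and $a^*(k)$, so Lemma~\ref{lem:sort} handles $\theta\notin\Theta_0$. It remains to treat $t<1$ when $\alpha=\alpha_\theta$ has three positive coordinates $i_1,i_2,i_3$.

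Let $g'$ have three signals. In state $i_k$, signal $k$ has probability $\varepsilon\leq1/3$ and the other two are equally likely. In the remaining states the signal is uniform. Choose $\varepsilon$ so small that $f_\alpha(g')<1/4$. Let $g$ send a blank signal with probability $1/4$. Otherwise it names a state, erring with probability $\zeta>0$ and spreading its errors uniformly. Then $f_\alpha(g)\geq1/4$, so $R_\theta(g')>R_\theta(g)$. We show that $g\succeq_{\sM_{\mathrm{Leh}}}g'$ for small $\zeta$.

Let $a_0$ be optimal without information, and let $a_1,a_2,a_3$ be optimal after the signals of $g'$. Put
\[
 v_l(a)=\pi_l[u(l,a)-u(l,a_0)],\qquad v_l^*=\max_{0\leq k\leq3}v_l(a_k),\qquad T=\sum_lv_l^*.
\]
The gain from observing $g'$ is $T-\sum_l\Lambda_l$, where $\Lambda_l=\sum_{k=1}^3g'(k\mid l)[v_l^*-v_l(a_k)]$. In each state, two signals have probability at least $1/3$. The median $\bar a$ of $a_1,a_2,a_3$ lies weakly between the corresponding actions, so single-peakedness gives $v_l^*-v_l(\bar a)\leq3\Lambda_l$. Since $\sum_lv_l(\bar a)\leq0$, summing yields $T\leq3\sum_l\Lambda_l$. The gain from $g'$ is therefore at most $2T/3$.

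Optimality of $a_k$ gives $\sum_lg'(k\mid l)v_l(a_k)\geq0$, and hence $v_l(a_k)\geq-T/\varepsilon$ for every $l$. Under $g$, play $a_0$ after the blank signal, and otherwise the best of $a_0,\dots,a_3$ for the named state. The gain is at least $\frac34(1-\zeta-\zeta m/\varepsilon)T$. This is at least $2T/3$ for a small $\zeta$ that does not depend on the problem.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Blackwell(1951)]{Blackwell1951} Blackwell, D. (1951). Comparison of experiments. \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, 93--102.
\bibitem[Cheng and B\"orgers(2026)]{ChengBorgers2026} Cheng, X. and T. B\"orgers (2026). Dominance and optimality.
\bibitem[Chernoff(1959)]{Chernoff1959} Chernoff, H. (1959). Sequential design of experiments. \emph{Annals of Mathematical Statistics} 30, 755--770.
\bibitem[Di Tillio et al.(2021)]{DOS2021} Di Tillio, A., M. Ottaviani, and P. N. S{\o}rensen (2021). Strategic sample selection. \emph{Econometrica} 89, 911--953.
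\bibitem[Duan et al.(2005)]{Duan2005} Duan, R., Y. Feng, X. Li, and M. Ying (2005). Multiple-copy entanglement transformation and entanglement catalysis. \emph{Physical Review A} 71, 042319.
\bibitem[Farooq et al.(2024)]{FFHT2024} Farooq, M. U., T. Fritz, E. Haapasalo, and M. Tomamichel (2024). Matrix majorization in large samples. \emph{IEEE Transactions on Information Theory} 70, 3118--3144.
\bibitem[Fritz(2021)]{Fritz2021} Fritz, T. (2021). Abstract Vergleichsstellens\"atze for preordered semifields and semirings II. arXiv:2112.05949.
\bibitem[Haapasalo(2026)]{Haapasalo2026} Haapasalo, E. (2026). Multivariate majorization of continuous statistical experiments. arXiv:2606.31296.
\bibitem[Hayashi(2009)]{Hayashi2009} Hayashi, M. (2009). Discrimination of two channels by adaptive methods and its application to quantum system. \emph{IEEE Transactions on Information Theory} 55, 3807--3820.
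\bibitem[Kim(2023)]{Kim2023} Kim, Y. (2023). Comparing information in general monotone decision problems. \emph{Journal of Economic Theory} 211, 105679.
\bibitem[Lehmann(1988)]{Lehmann1988} Lehmann, E. L. (1988). Comparing location experiments. \emph{Annals of Statistics} 16, 521--533.
\bibitem[Li and Liu(2026)]{LiLiu2026} Li, Z. and T. Liu (2026). Ranking experiments under sequential sampling. arXiv:2608.19897.
\bibitem[Mu et al.(2021)]{MPST2021} Mu, X., L. Pomatto, P. Strack, and O. Tamuz (2021). From Blackwell dominance in large samples to R\'enyi divergences and back again. \emph{Econometrica} 89, 475--506.
\bibitem[Persico(2000)]{Persico2000} Persico, N. (2000). Information acquisition in auctions. \emph{Econometrica} 68, 135--148.
\bibitem[Quah and Strulovici(2009)]{QuahStrulovici2009} Quah, J. K.-H. and B. Strulovici (2009). Comparative statics, informativeness, and the interval dominance order. \emph{Econometrica} 77, 1949--1992.
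\bibitem[Song(2026)]{Song2026} Song, X. (2026). Pre-disclosure experiment menus: Oracle-relative risk and joint sample--menu asymptotics. arXiv:2608.22905.
\bibitem[Wang and Wilde(2019)]{WangWilde2019} Wang, X. and M. M. Wilde (2019). Resource theory of asymmetric distinguishability for quantum channels. arXiv:1907.06306.
\bibitem[Wang(2026)]{Wang2026} Wang, Z. (2026). Complementary information sources. arXiv:2609.29066.
\end{thebibliography}

\end{document}
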